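\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\epsilon}
\newcommand{\av}{\alpha^\vee}
\newcommand{\Proof}{\noindent{\em Proof.} }
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{Closed $q$-Toda lattices with matter\\ and K-theoretic Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Whittaker model of the center of a quantum group consists of the Hamiltonians of the open $q$-Toda lattice. For a reductive group $G$ with a representation $N$, its counterpart is the commutative subalgebra $\C[T]^W$ of the quantized K-theoretic Coulomb branch $\A$. Five-dimensional gauge theory predicts that each of these open systems has a closed version, depending on an instanton parameter $\Lambda$.

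We construct this closed version for every $G$, every $N$, arbitrary Chern--Simons terms and every $q$ which is not a root of unity. It is a maximal commutative subalgebra of $\A[[\Lambda]]$ and a non-trivial deformation of $\C[T]^W$. We show that it is the algebra of integrals of a discrete time evolution, and we express its spectrum through the Nekrasov--Shatashvili limit of the instanton partition function. Here partition functions are defined by a Zamolodchikov type recursion, which we prove to be solvable for all $G$ and $N$.
\end{abstract}

\section*{Introduction}

Kostant's Whittaker model \cite{Ko} turns the center of $U(\mathfrak g)$ into the commuting Hamiltonians of the open Toda lattice. Sevostyanov \cite{Se} and Etingof \cite{Et} found the analogue for quantum groups, in which the Hamiltonians become $q$-difference operators. Etingof also closed the lattice, using the center of the quantum affine algebra at the critical level.

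The open lattices belong to a much larger family. To a reductive group $G$ and a representation $N$, Braverman, Finkelberg and Nakajima \cite{BFN} attach an algebra $\A$ of $q$-difference operators with a commutative subalgebra $\C[T]^W$. For $N=0$ this is an open $q$-Toda lattice written in spectral variables; see \cite{BFM} for the classical limit in simply laced types and \cite{FT,SS} for $GL_n$. Following \cite{GKMMM,N,NS}, one expects every member of the family to have a closed version. This should be the quantum Seiberg--Witten system of the five-dimensional gauge theory $(G,N)$, with spectrum governed by instanton counting.

Such systems have been found for special choices of matter. The theory with $N=0$ leads to closed $q$-Toda lattices \cite{Et,N,BF}, and adjoint matter leads to elliptic Ruijsenaars operators \cite{R,KH}. Quivers of general linear groups lead to XXZ chains \cite{NPS,JL}, and toric theories to dimer systems \cite{GK}. Each construction uses an affine algebra, an $R$-matrix or a spectral curve special to the case at hand. We know of no earlier construction for a general pair $(G,N)$.

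In this paper we construct the closed system for all $G$ and $N$ (Theorem B). The difficulty is that in general no algebra is known whose center would supply the Hamiltonians. We therefore reverse the usual order, and first build the eigenfunctions from their poles. We prescribe their residues by explicit products and prove that the resulting Mittag-Leffler problem can be solved to all orders (Theorem A). The obstructions lie in codimension two and are of two kinds. Those of the first kind vanish because of the existence of Schubert classes, and those of the second kind because of a hypergeometric identity. The same identity shows that the Hamiltonians belong to $\A$. We also obtain a non-stationary $q$-difference equation for every $(G,N)$ (Theorem C); compare \cite{Sh} for $SL_2$.

Several ingredients come from earlier work. The recursion for residues goes back to Zamolodchikov \cite{Za}. For the instanton partition function of $SU(n)$ in four dimensions it was studied by Poghossian \cite{Po} and proved by Sysoeva and Bykov \cite{SB}. Characterizing hypergeometric series by their poles is Givental's method \cite{Gi}, and their exponential asymptotics were studied in \cite{ZZ}. Descriptions of algebras by residue conditions originate in \cite{GKV}.

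Our results have three limitations. The Hamiltonians are formal series in $\Lambda$, and we do not address convergence or termination. We do not treat roots of unity or the limit $q\to1$. Finally, we define partition functions by the recursion, and we compare them with formulas from localization only in the one-instanton sector.

Section 1 describes the algebra $\A$, and Section 2 states the results. Section 3 solves the two local problems. In Section 4 we glue the local solutions and prove Theorem A. Section 5 contains the proofs of Theorems B and C and the first instanton correction.

\section{Coulomb branch algebras}

In this section we describe $\A$ by conditions on the poles and zeros of the coefficients of a difference operator.

\subsection{Notation}

Let $G$ be a connected complex reductive group which is not a torus. Let $T$ be a maximal torus, $W$ the Weyl group, $\Delta$ the set of roots and $Q$ the coroot lattice. We use the invariant form on $Q$ with $(\av,\av)=2r_\alpha$, where $r_\alpha=1$ for the long roots of each simple factor. Let $\lambda\mapsto\lambda^\flat$ be the linear map on $Q$ with $(\av)^\flat=r_\alpha\alpha$. We write $x^\mu$ for the value of a character $\mu$ at $x\in T$, and $q^\lambda\in T$ for the value of a cocharacter $\lambda$ at $q$.

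Let $N$ be a finite-dimensional representation of $G$, with weight spaces $N_\mu$. Fix multiplicatively independent numbers $q,z\in\C^*$. The number $z$ is a mass. Its genericity is no restriction: one may multiply $G$ by any torus commuting with it on $N$, and the new coordinates on $T$ are then central parameters which can be given arbitrary values.

Let $\e$ be a formal variable and $p=e^\e$. Put $\mathcal T=\operatorname{Spec}\C[[\e]][T]$, and let $K$ be its function field. A \emph{difference operator} is a finite sum
\[
A=\sum_{\lambda\in Q}A_\lambda\tau_\lambda,\qquad A_\lambda\in K,\qquad (\tau_\lambda f)(x)=f(q^\lambda x).
\]
It is $W$-invariant if $A_{w\lambda}(wx)=A_\lambda(x)$. A \emph{series} is a formal power series in $\Lambda$ whose coefficients are difference operators. We write it in the same form, with $A_\lambda\in K[[\Lambda]]$. Regularity of a series is understood coefficientwise.

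A \emph{wall} is an irreducible component $D$ of a divisor
\[
x^\alpha q^jp^n=1,\qquad \alpha\in\Delta,\quad j,n\in\Z .
\]
The wall determines $(\alpha,j,n)$ up to a common sign. Given $D$ and $\lambda\in Q$, put
\[
m=m(\lambda)=j-\alpha(\lambda),\qquad \lambda'=\lambda+m\av=s_\alpha\lambda+j\av .
\]
We call $\lambda'$ the \emph{partner} of $\lambda$. Then $(q^\lambda x)^\alpha q^mp^n=1$ on $D$, and
\begin{equation}\label{norm}
m(\lambda')=-m,\qquad |\lambda'|^2-|\lambda|^2=2r_\alpha mj .
\end{equation}
Finally, put
\[
\delta_\lambda=\prod_{\alpha\in\Delta}\ \prod_{0\le i<\alpha(\lambda)}(1-q^ix^\alpha),\qquad
e_\lambda=\prod_\mu\ \prod_{0\le i<\mu(\lambda)}(1-zq^ix^\mu)^{\dim N_\mu}.
\]
By (\ref{norm}), $\delta_\lambda$ is the equation of those walls with $n=0$ for which $\lambda'\ne\lambda$ and $|\lambda'|\le|\lambda|$.

\subsection{The algebra $\A$}

Consider the following conditions on a difference operator or series $A$.
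\begin{itemize}
\item[(W0)] Along each wall with $n=0$, every $A_\lambda$ has at most a simple pole and $A_\lambda+A_{\lambda'}$ is regular.
\item[(M)] Every $A_\lambda/e_\lambda$ is regular along each prime divisor which is neither a wall nor $\{\e=0\}$.
\end{itemize}
Let $\A_\e$ be the set of $W$-invariant difference operators which satisfy (W0) and (M), and are regular along $\e=0$ and along the walls with $n\neq0$. Let $\A\subset\A_\e$ consist of those which do not depend on $\e$. Then $\A_\e=\A\otimes\C[[\e]]$.

Near a wall with $n=0$ we use the coordinates $x=x(\zeta)=x_0e^{\zeta\av/2}$, where $x_0$ is the generic point of the wall. In these coordinates
\begin{equation}\label{mirror}
s_\alpha\big(q^\lambda x(-\zeta)\big)=q^{\lambda'}x(\zeta).
\end{equation}

\begin{lemma}\label{closure}
Let $D$ be a wall with $n=0$, and let $B$ satisfy {\rm(W0)} along $D$.

(i) If $t$ is a $W$-invariant function which is regular along all $q^\lambda D$, then $B(t)$ is regular along $D$.

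(ii) If $A$ is $W$-invariant and satisfies {\rm(W0)} along all $q^\lambda D$, then $BA$ satisfies {\rm(W0)} along $D$.
\end{lemma}

\Proof The operator $B$ is a combination, with regular coefficients, of the operators
\begin{equation}\label{gens}
\tau_\lambda,\qquad \zeta^{-1}(\tau_\lambda-\tau_{\lambda'}).
\end{equation}
So (i) follows from (\ref{mirror}). Condition (W0) for $C=\tau_\lambda A$ along $D$ is condition (W0) for $A$ along $q^\lambda D$. By (\ref{mirror}), the coefficient of $\tau_\nu$ in $\zeta^{-1}(\tau_\lambda-\tau_{\lambda'})A$ is $\zeta^{-1}(C_\nu(\zeta)-C_{\nu'}(-\zeta))$. It has at most a simple pole, and its residue changes sign when $\nu$ and $\nu'$ are exchanged. \hfill$\Box$

\begin{lemma}\label{div}
(i) $e_{\lambda+\nu}$ divides $e_\lambda\cdot\tau_\lambda(e_\nu)$.

(ii) If $D$ is a wall with $n=0$ and $|\lambda'|\le|\lambda|$, then $e_{\lambda'}|_D$ divides $e_\lambda|_D$.
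\end{lemma}

\Proof Part (i) follows from the inclusion $[0,a+b)\subset[0,a)\cup[a,a+b)$. For (ii), use (\ref{norm}) to choose the sign of $\alpha$ so that $j\ge0\ge m$. Weights with $\mu(\av)=0$ contribute equally to $e_\lambda$ and $e_{\lambda'}$. Let $k=\mu(\av)>0$, and put $a=\mu(\lambda)$ and $a'=\mu(\lambda')\le a$. On $D$ the weights $\mu$ and $s_\alpha\mu$ contribute factors $1-zq^ix^\mu$. In $e_\lambda$ the exponent $i$ runs over $[0,a)$ and $[kj,a')$. In $e_{\lambda'}$ it runs over $[0,a')$ and $[kj,a)$. The difference of the multiplicities is the indicator function of $[a',a)\cap[0,kj)$. \hfill$\Box$

\medskip
Thus $\A$ is an algebra, and it acts on $\C[T]^W$.

\head{Remark.} Up to the usual choices of conventions, $\A$ is the part of the quantized K-theoretic Coulomb branch of \cite{BFN} which is supported on the neutral component of the affine Grassmannian. Localization embeds that algebra into $\A$. The dressed monopole operators have leading terms $f\,e_\lambda\delta_\lambda^{-1}\tau_\lambda$ with arbitrary $f\in\C[T]^{W_\lambda}$. By (W0) and (M), every term of an element of $\A$ with maximal $|\lambda|$ has this form, so the embedding is onto. For descriptions of this kind see \cite{Te,SS,Kl}. We use only the definition given above.

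\section{Instanton deformation of the Whittaker model}

In this section we introduce the recursion and state the three theorems.

\subsection{Partition functions and Whittaker series}

Fix $W$-invariant functions $\ell(\mu)\in\Z$ and $c(\mu)\in\C^*$ on the character lattice, equal to $0$ and $1$ respectively for almost all $\mu$. They encode the Chern--Simons terms and the couplings of the simple factors. Put
\[
f_\mu(y)=c(\mu)\,y^{\ell(\mu)}(1-zy)^{\dim N_\mu}\cdot
\begin{cases}(1-y)^{-1},&\mu\in\Delta,\\ 1,&\mu\notin\Delta.\end{cases}
\]
For $\alpha\in\Delta$ and $m,n\geq1$ define
\begin{equation}\label{R}
R_{\alpha,m,n}(x)=\prod_{\mu}\ \prod_{0\le i<m\mu(\av)}\ \prod_{0\le j<n\mu(\av)}f_\mu(q^ip^jx^\mu).
\end{equation}
This function has a simple pole along $x^\alpha q^mp^n=1$. All its poles are walls, and its numerator is divisible by $e_{m\av}$.

\head{Definition A.} \emph{A partition function is a series $Z\in1+\Lambda K^W[[\Lambda]]$ with the following properties. Its poles lie on $\e=0$ and on the walls $x^\alpha q^mp^n=1$ with $m,n\geq1$. Along such a wall,
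\begin{equation}\label{zam}
Z(x)+\Lambda^{mnr_\alpha}R_{\alpha,m,n}(x)\,Z(q^{m\av}x)
\end{equation}
is regular. The series $\e\log Z$ is regular along $\e=0$. Its value $\mathcal W$ at $\e=0$ is called the superpotential.}

\medskip
This is the $q$-analogue, for arbitrary $G$ and $N$, of the residue formula of \cite{SB}. The value $\mathcal W$ is the Nekrasov--Shatashvili limit. The next definition lifts the recursion from functions to difference operators.

\head{Definition B.} \emph{A Whittaker series is a $W$-invariant series $\Psi=1+O(\Lambda)$ which satisfies {\rm(W0)}, {\rm(M)} and the two conditions below.}
\begin{itemize}
\item[(W1)] \emph{Along each wall with $n>0$, the coefficient $\Psi_\lambda$ is regular if $m=m(\lambda)\geq0$. If $m>0$, then
$\Psi_{\lambda'}-\Lambda^{mnr_\alpha}R_{\alpha,m,n}(q^\lambda x)\Psi_\lambda$ is also regular.}
\item[(NS)] \emph{The series $\e\log\Psi_0$ and $P=\Psi\Psi_0^{-1}$ are regular along $\e=0$.}
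\end{itemize}
Here $\Psi_0$ is the coefficient of $\tau_0$, so that $P_\lambda=\Psi_\lambda(x)/\Psi_0(q^\lambda x)$. Both definitions also make sense modulo $\Lambda^d$.

\head{Theorem A.} \emph{Let $G$, $N$, $\ell$ and $c$ be arbitrary.}

\emph{(i) Every Whittaker series modulo $\Lambda^d$ extends to a Whittaker series. In particular, Whittaker series exist.}

\emph{(ii) If $\Psi$ is a Whittaker series, then $Z=\Psi^{-1}(1)$ is a partition function. Every partition function arises in this way.}

\emph{(iii) If $\Psi$ and $\Psi'$ have the same superpotential, then $\Psi'=g\Psi$ with $g\in1+\Lambda\A_\e[[\Lambda]]$.}

\medskip
The proof also shows how many partition functions there are. Each coefficient of $Z$ is determined by the preceding ones up to an element of $\e^{-1}\C[[\e]][T]^W$, and every choice occurs. This is the familiar freedom of adding contact terms to the prepotential.

\subsection{Hamiltonians}

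Fix a Whittaker series $\Psi$ and put $\Pi=P|_{\e=0}$. For $t\in\C[T]^W[[\Lambda]]$ define
\begin{equation}\label{H}
h_t=\frac{\Psi^{-1}(t)}{\Psi^{-1}(1)}\bigg|_{\e=0}=\frac{\Pi^{-1}(t)}{\Pi^{-1}(1)},\qquad H_t=\Pi\,h_t\,\Pi^{-1}.
\end{equation}
Here $h_t$ is a function, and in the second formula it acts by multiplication. Clearly the $H_t$ commute, $H_t(1)=t$, and $H_t\equiv t$ modulo $\Lambda$. For generic $a\in T$, applying $\Pi$ to the delta function at $a$ gives a joint eigenfunction on $q^Qa$, with eigenvalues $h_t(a)$. The main point is that the many extra poles of $\Pi$ cancel in $H_t$.

\head{Theorem B.} \emph{All $H_t$ belong to $\A[[\Lambda]]$. They form a maximal commutative subalgebra $\mathcal Z\subset\A[[\Lambda]]$, and $\mathcal Z/\Lambda\mathcal Z=\C[T]^W$. Up to conjugation by $1+\Lambda\A[[\Lambda]]$, the algebra $\mathcal Z$ depends only on the superpotential. It is not conjugate in this sense to $\C[T]^W[[\Lambda]]$.}

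\medskip
For example, if $G$ is semisimple and simply connected, then $\mathcal Z$ is freely topologically generated by the Hamiltonians of the fundamental characters.

Let $\sigma$ be the automorphism of the algebra of series which fixes $K$ and satisfies
\[
\sigma(\Lambda^d\tau_\lambda)=p^dq^{(\lambda,\lambda)/2}x^{\lambda^\flat}\Lambda^d\tau_\lambda .
\]
In the next statement a bar denotes the specialization $\e=0$.

\head{Theorem C.} \emph{Every Whittaker series satisfies a non-stationary equation
\[
\Psi=U\sigma(\Psi),\qquad U\in1+\Lambda\A_\e[[\Lambda]].
\]
The algebra $\mathcal Z$ is the algebra of fixed points of the automorphism $A\mapsto\bar U\bar\sigma(A)\bar U^{-1}$ of $\A[[\Lambda]]$. Moreover,}
\[
\bar U\,\bar\sigma(\Pi)=\Pi\exp(\Lambda\partial_\Lambda\mathcal W).
\]

We prove Theorem A in the next two sections, and Theorems B and C in Section 5.

\section{Local solutions}

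Write $\Psi=\sum\Lambda^d\psi_{d,\lambda}\tau_\lambda$, and call the pairs $(d,\lambda)\in\Z\times Q$ \emph{vertices}. A wall with $m(\lambda)\ne0$ joins $(d,\lambda)$ to $(d+mnr_\alpha,\lambda')$ by an \emph{edge}. Conditions (W0) and (W1) compare the coefficients at the two ends of each edge.

We say that $(d,\lambda)$ \emph{precedes} $(d',\nu)$ if $d<d'$, or if $d=d'$ and $|\lambda|>|\nu|$. By (\ref{norm}), the ends of an edge are comparable unless $j=n=0$, in which case they lie in one $W$-orbit. A set of vertices is \emph{initial} if it is $W$-stable and contains every vertex which precedes one of its elements. A \emph{partial solution} is a family of coefficients, indexed by an initial set, which satisfies all the conditions involving only these coefficients.

In this section we extend partial solutions near the two kinds of points where several walls meet.

\subsection{Crossing walls and Schubert varieties}

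\begin{proposition}\label{cross}
Let $\Bbbk\supset\C((\e))$ be an algebraically closed field. Let $x_0\in T(\Bbbk)$ satisfy $zx_0^\mu\notin q^\Z p^\Z$ for all weights $\mu$ of $N$. In the formal neighborhood of $x_0$, every partial solution of {\rm(W0)}, {\rm(W1)} and {\rm(M)} extends to all vertices.
\end{proposition}

\Proof Put $x=x_0e^\zeta$, where now $\zeta\in\operatorname{Lie}T$. Let $\Delta'$ be the set of roots $\beta$ such that $x_0^\beta q^{j_\beta}p^{n_\beta}=1$ for some integers $j_\beta,n_\beta$, and let $W'$ be its Weyl group. These integers are unique and depend linearly on $\beta$. So $j_\beta=\beta(J)$ and $n_\beta=\beta(J')$ for some $J,J'$ in the real span of the coroots of $\Delta'$. The walls through $x_0$ are the hyperplanes $\beta(\zeta)=0$ with $\beta\in\Delta'$.

Put $\xi=\lambda-J$. Moving along an edge with wall $\beta$ replaces $\xi$ by $s_\beta\xi$, and it preserves $d-(J',\xi)$ and $|\lambda|^2-2(J,\xi)$. Hence each connected component of the graph of these edges is a $W'$-orbit of vectors $\xi$. We treat the components separately. Choose a regular vector $o$ close to $J'-\eta J$, with $\eta>0$ small. Along an edge with comparable ends, $(o,\xi)$ is smaller at the preceding end.

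We first remove the factors $R$. For each $W$-orbit of non-zero weights $\mu$ and each $y_0\in\Bbbk^*$, choose a non-zero Laurent series in $u$, written $\gamma_\mu(y_0e^u)$, such that
\[
\gamma_\mu(qy)\,\gamma_\mu(py)=f_\mu(y)\,\gamma_\mu(y)\,\gamma_\mu(qpy).
\]
To do this, pick a point $y_1$ in each coset of $q^\Z p^\Z$, with $y_1=1$ in the trivial coset. Put $\gamma_\mu=1$ at the points $q^iy_1$ and $p^jy_1$; the equation then determines the remaining series. On the coset of $x_0^\mu$ all these series are units, with one exception. If $\mu\in\Delta'$, then $\gamma_\mu$ has a simple zero at $q^ip^j$ for $i,j\geq1$. Put
\[
\Gamma_\lambda=\prod_{\mu\neq0}\gamma_\mu\big((q^\lambda x)^\mu\big).
\]
Up to a unit, $\Gamma_\lambda$ is the product of the equations of the walls with $n>0$ and $m(\lambda)>0$.

Consider a wall $\beta$ with $m=m(\lambda)>0$ and $n\geq0$. Let $k=\mu(\beta^\vee)>0$ and $y=(q^\lambda x)^\mu$. On the wall, the weights $\mu$ and $s_\beta\mu$ contribute to $\Gamma_{\lambda'}/\Gamma_\lambda$ the factor
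\[
\frac{\gamma_\mu(q^{km}y)\,\gamma_\mu(p^{kn}y)}{\gamma_\mu(y)\,\gamma_\mu(q^{km}p^{kn}y)}
=\prod_{0\le i<km}\ \prod_{0\le j<kn}f_\mu(q^ip^jy).
\]
Weights with $k=0$ contribute $1$. The only singular case is $\mu=\beta$ with $n>0$. There the series with a simple zero belongs to the weight $-\beta$, so it is evaluated at $u=-\beta(\zeta)$ instead of $\beta(\zeta)$. This changes the sign of the leading term. Therefore, to leading order along the wall,
\[
\Gamma_{\lambda'}/\Gamma_\lambda\sim1\quad(n=0),\qquad
\Gamma_{\lambda'}/\Gamma_\lambda\sim-R_{\beta,m,n}(q^\lambda x)\quad(n>0).
\]
Put $g_\xi=\psi_{d,\lambda}/\Gamma_\lambda$. Our conditions now take the following form.
\begin{itemize}
\item[$(*)$] The function $g_\xi$ has at most simple poles, along the hyperplanes $\beta(\zeta)=0$ with $\beta(\xi)\neq0$. Along such a hyperplane $g_\xi+g_{s_\beta\xi}$ is regular.
\end{itemize}

The orbit $W'\xi$ is the set of torus fixed points in a partial flag variety of a group with root system $\Delta'$. Its edges are the invariant curves. By the localization theorem, the equivariant multiplicities of any invariant subvariety satisfy $(*)$ \cite{KK,Bri}. We use the Schubert varieties defined by $o$. For each vertex $\xi$ they give a solution $b^\xi$ of $(*)$ with two properties. It vanishes at every other vertex $\xi_1$ with $(o,\xi_1)\le(o,\xi)$. Its value at $\xi$ is $\pm1/\prod\beta(\zeta)$, where the product is over the edges at $\xi$ along which $(o,\cdot)$ increases.

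Let $g$ be a partial solution, and choose $\xi$ with $g_\xi\neq0$ and $(o,\xi)$ minimal. Then $g_\xi$ has no poles along the edges on which $(o,\cdot)$ decreases. So we can cancel $g_\xi$ by subtracting a regular multiple of $b^\xi$. Repeating this, we write $g$ as the restriction of a combination of the $b^\xi$. That combination is the required extension. \hfill$\Box$

\subsection{Colliding walls and a hypergeometric series}\label{collide}

Let $x_0$ be the generic point of a component of the divisor $x^\alpha q^j=1$ in $T$, and let $\Bbbk$ be its residue field. Put $x=x_0e^{\zeta\av/2}$. The completed local ring of $\mathcal T$ at this point of the fiber $\e=0$ is $\cO=\Bbbk[[\zeta,\e]]$. The walls through the point are $\zeta+n\e=0$ for $n\in\Z$, and they all give the same partners. Every $e_\lambda$ is a unit in $\cO$, because $q$ and $z$ are independent.

Fix $\lambda_-$ with $m=m(\lambda_-)>0$, and let $\lambda_+$ be its partner. Put $y=\Lambda^{mr_\alpha}$. By (\ref{R}),
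\[
R_{\alpha,m,n}(x)=\prod_{l=0}^{n-1}R_{\alpha,m,1}(p^{l\av}x),\qquad
R_{\alpha,m,1}(q^{\lambda_-}x)=\frac{g(\zeta)}{\zeta(\zeta+\e)}\quad\text{with }g\in\cO .
\]
Hence $R_{\alpha,m,n}(q^{\lambda_-}x)$ equals
\[
R_n(\zeta)=\frac{\prod_{l=0}^{n-1}g(\zeta+2l\e)}{\prod_{i=0}^{2n-1}(\zeta+i\e)} .
\]
By (\ref{mirror}), $R_{-\alpha,m,n}(q^{\lambda_+}x)=R_n(-\zeta)$.

Conditions (W0), (W1) and (M) for the coefficients of $\tau_{\lambda_\pm}$ therefore say the following. A pair $f=(f_+,f_-)$ of series in $\Lambda$ over the fraction field of $\cO$ is a \emph{solution} if:
\begin{itemize}
\item $f_\pm$ has poles only along $\e=0$ and along $\pm\zeta+n\e=0$ with $n\geq0$;
\item $\zeta f_\pm$ and $f_++f_-$ are regular along $\zeta=0$;
\item $f_\pm-y^nR_n(\pm\zeta)f_\mp$ is regular along $\pm\zeta+n\e=0$ for $n\geq1$.
\end{itemize}
Solutions form a module over $\cO[\e^{-1}][[\Lambda]]$. The lowest non-zero coefficient of a solution is an $\cO[\e^{-1}]$-combination of $(1/\zeta,-1/\zeta)$ and $(1,1)$.

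Put $\theta=\e\,y\partial_y=\e(mr_\alpha)^{-1}\Lambda\partial_\Lambda$. The operator
\[
(\nabla f)_\pm=(\pm\zeta+2\theta)f_\pm
\]
preserves solutions. Indeed, $(\pm\zeta+2\theta)y^n=y^n(\mp\zeta+2\theta)$ on the wall $\pm\zeta+n\e=0$, and the condition at $\zeta=0$ is clearly preserved.

We call a solution $F$ \emph{exponential} if $F\equiv(1/\zeta,-1/\zeta)$ modulo $\Lambda$ and $\e\log(\pm\zeta F_\pm)$ is regular along $\e=0$.

\begin{proposition}\label{wkb}
(i) Every exponential solution modulo $\Lambda^d$ extends to an exponential solution.

(ii) Let $F$ be an exponential solution. Let $\mathcal M$ be the set of solutions $f$ for which $f_\pm/F_\pm$ is regular along $\e=0$. Then $\mathcal M$ is stable under $\nabla$, and it is a free $\cO[[\Lambda]]$-module with basis $F,\nabla F$. The same holds modulo $\Lambda^d$.
\end{proposition}

\Proof We first exhibit one exponential solution. Put
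\[
I(\zeta)=\sum_{k\geq0}y^k\,\frac{\prod_{l=0}^{k-1}g(\zeta+2l\e)}{k!\,\e^k\prod_{i=1}^k(\zeta+i\e)},\qquad F_\pm=\pm\zeta^{-1}I(\pm\zeta).
\]
At $\zeta=-n\e$, the coefficients of $y^{n+k}$ in $F_+$ and in $y^nR_nF_-$ have the same residue, namely
\[
\frac{(-1)^n\prod_{l=0}^{n+k-1}g\big((2l-n)\e\big)}{n!\,k!\,(n+k)!\,\e^{2n+2k}} .
\]
The conditions at $\zeta=n\e$ follow by symmetry, and the condition at $\zeta=0$ is clear. So $F$ is a solution.

The series $I$ satisfies $\theta(\theta+\zeta)I=y\,g(\zeta+2\theta)I$. Up to any fixed order in $y$, we may replace $g(\zeta+2\theta)$ by a polynomial in $\theta$ with coefficients in $\cO$. This is Newton interpolation at $\theta=0,\e,2\e,\dots$, and the divided differences of $g$ lie in $\cO$. Put $v=\theta I/I=\sum_{k\geq1}v_ky^k$. Then $\theta^iI/I=(\theta+v)^i(1)$. The equation for $I$ thus expresses $(\zeta+k\e)v_k$ as a polynomial over $\cO$ in $v_1,\dots,v_{k-1}$. So all $v_k$ are regular along $\e=0$, and so is $\e\log I=\sum v_ky^k/k$. Hence $F$ is exponential.

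Now let $F^*$ be an exponential solution modulo $\Lambda^d$. Suppose that an exponential solution $F$ agrees with it modulo $\Lambda^k$, where $1\le k<d$. The coefficient of $\Lambda^k$ in $F^*-F$ has at most a simple pole along $\e=0$. So it equals $\e^{-1}\big(a\,(1/\zeta,-1/\zeta)+b\,(1,1)\big)$ with $a,b\in\cO$. Consider the solutions
\[
F^s=\exp\big(s\,\e^{-1}\Lambda^k(a+b\nabla)\big)F .
\]
The series $w_\pm=\e\log(\pm\zeta F^s_\pm)$ satisfy
\[
\partial_sw_\pm=\Lambda^k(a\pm b\zeta+2b\,y\partial_yw_\pm),
\]
so they remain regular along $\e=0$. Thus $F^1$ is exponential, and it agrees with $F^*$ modulo $\Lambda^{k+1}$. Induction on $k$ proves (i).

For (ii), note that $\theta F_\pm/F_\pm$ is regular along $\e=0$, so $\nabla$ preserves $\mathcal M$. The lowest coefficient of an element of $\mathcal M$ is an $\cO$-combination of $(1/\zeta,-1/\zeta)$ and $(1,1)$. These are the constant terms of $F$ and $\nabla F$. Successive approximation completes the proof. \hfill$\Box$

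\begin{lemma}\label{rows}
Let $\Psi$ be a Whittaker series modulo $\Lambda^d$, and let $B$ be one of the operators (\ref{gens}). Then the pair $(B\Psi)_{\lambda_\pm}$ is a solution modulo $\Lambda^d$. Its quotients by $\Psi_0(q^{\lambda_\pm}x)$ are regular along $\e=0$. For $B=\zeta^{-1}(\tau_{\lambda_+}-\tau_{\lambda_-})$ this solution is exponential, and the quotients are invertible along $\e=0$.
\end{lemma}

\Proof Condition (W1) for $\tau_\lambda\Psi$ is condition (W1) for $\Psi$ along the translated wall. Condition (W0) follows from Lemma \ref{closure}. The quotients are the coefficients $(BP)_{\lambda_\pm}$. For the last choice of $B$ they equal $\pm\zeta^{-1}+O(\Lambda)$. So the remaining assertions follow from (NS). \hfill$\Box$

\section{Gluing}

In this section we prove Theorem A. We use the following form of the Mittag-Leffler theorem.

\begin{lemma}\label{cousin}
Let $\mathcal J\subset K$ be an invertible fractional ideal on $\mathcal T$. For each prime divisor $D$ let a class in $K/\mathcal J_D$ be given, equal to zero for almost all $D$. Suppose that at each point of codimension two, one function represents the classes of all divisors through that point. This function may be taken after a faithfully flat extension of the local ring. Then one element of $K$ represents all the classes.
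\end{lemma}

\Proof The scheme $\mathcal T$ is regular and affine. So the Cousin complex
\[
K\to\bigoplus_DK/\mathcal J_D\to\bigoplus_{\operatorname{codim}\mathfrak x=2}H^2_{\mathfrak x}(\mathcal J)
\]
is exact \cite[Ch.~IV]{Ha}. The hypothesis says that the given classes map to zero, since local cohomology commutes with flat base change. \hfill$\Box$

\medskip\noindent{\em Proof of Theorem A (i).}
Choose $C\geq\sqrt2$ such that the given coefficients $\psi_{d,\lambda}$ vanish for $|\lambda|>Cd$. We put $\psi_{d,\lambda}=0$ whenever $|\lambda|>Cd$. This is consistent with (NS). It is also consistent with the wall conditions: since $|m\av|\le\sqrt2\,mnr_\alpha$ for $m,n\geq1$, every preceding neighbor of such a vertex also satisfies $|\lambda|>Cd$. For each $d$ finitely many vertices remain. We treat them in the order introduced in Section 3, one $W$-orbit at a time.

Let $(d,\lambda)$ be the next vertex. Put
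\[
\mathcal J=e_\lambda\delta_\lambda^{-1}\cO_{\mathcal T}\quad(\lambda\neq0),\qquad \mathcal J=\e^{-1}\cO_{\mathcal T}\quad(\lambda=0).
\]
Along each prime divisor $D$, the conditions relating $\psi_{d,\lambda}$ to the known coefficients prescribe its class in $K/\mathcal J_D$. Almost all of these classes are zero. We verify the hypothesis of Lemma \ref{cousin} at a point $\mathfrak x$ of codimension two. There are four cases.

1. {\em The point lies on at least two walls, and $\e\neq0$.} The corresponding roots $\beta,\beta_1$ are not proportional. Suppose that $zx^\mu\in q^\Z p^\Z$ at $\mathfrak x$. Then a multiple of $\mu$ lies in $\Z\beta+\Z\beta_1$, so a power of $z$ lies in $q^\Z p^\Z$. This is impossible. Hence Proposition \ref{cross} applies over the algebraic closure of the residue field.

2. {\em The point lies on at most one wall, and $\e\neq0$.} We only have to check that the prescribed residue on that wall is regular at $\mathfrak x$ and divisible by $e_\lambda$. For $n\neq0$ this follows from Lemma \ref{div}(i), because $e_{m\av}$ divides the numerator of $R_{\alpha,m,n}$. For $n=0$ it follows from Lemma \ref{div}(ii).

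3. {\em The point lies on $\e=0$, and either it lies on no wall or $m(\lambda)=0$.} Then the known coefficients of $\Psi_\lambda/e_\lambda$ and of $\Psi_0(q^\lambda x)$ have no poles near $\mathfrak x$ except along $\e=0$. If $\lambda\ne0$, take the value of $\psi_{d,\lambda}$ for which the coefficient of $\Lambda^d$ in $P_\lambda$ vanishes. If $\lambda=0$, do the same with $\log\Psi_0$.

4. {\em The point lies on $\e=0$ and on a wall, and $m(\lambda)\neq0$.} We are in the situation of Section \ref{collide}, with $\{\lambda,\lambda'\}=\{\lambda_+,\lambda_-\}$. Lemma \ref{rows} gives an exponential solution modulo $\Lambda^d$. By Proposition \ref{wkb}(i) it extends to an exponential solution $F$. By Lemma \ref{rows} with $B=1$, the pair $\Psi_{\lambda_\pm}$ lies in $\mathcal M$ modulo $\Lambda^d$. By Proposition \ref{wkb}(ii) it extends to some $f\in\mathcal M$.

We claim that $f$ satisfies (NS) in order $d$. If $\lambda_\pm\neq0$, then $f_\pm=O(\Lambda)$. So the condition involves $\Psi_0$ only modulo $\Lambda^d$, where $F_\pm/\Psi_0(q^{\lambda_\pm}x)$ is regular along $\e=0$. If $\lambda_\pm=0$, then $f_\pm=1+O(\Lambda)$, and $\e\log f_\pm$ is regular because $F$ is exponential.

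It may happen that $\psi_{d,\lambda'}$ has already been chosen. Then $|\lambda'|>|\lambda|$, so $\lambda'\neq0$. Hence $\psi_{d,\lambda'}$ differs from the corresponding coefficient of $f$ by an element of $\zeta^{-1}\cO$. We remove this difference by adding to $f$ an $\cO$-multiple of $\Lambda^dF$. Now the coefficient of $\Lambda^d$ in the $\lambda$-component of $f$ is the required local function.

By Lemma \ref{cousin} there is a global function $\psi_{d,\lambda}$ with the prescribed classes. These classes are invariant under the stabilizer of $\lambda$ in $W$. So we may average $\psi_{d,\lambda}$ over the stabilizer and put $\psi_{d,w\lambda}(wx)=\psi_{d,\lambda}(x)$. It remains to check the edges within the orbit, whose walls are $x^\alpha=1$. The sum $\psi_{d,\lambda}+\psi_{d,s_\alpha\lambda}$ is $s_\alpha$-invariant and has at most a simple pole along such a wall. It is therefore regular there. This completes the induction. \hfill$\Box$

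\medskip\noindent{\em Proof of Theorem A (ii).}
Let $Z=\Psi^{-1}(1)$. Then $\Psi_0Z=P^{-1}(1)$, so $\e\log Z$ is regular along $\e=0$, and
\begin{equation}\label{W}
\mathcal W=-(\e\log\Psi_0)|_{\e=0}.
\end{equation}
We check the other conditions by induction on the order in $\Lambda$, using $\Psi(Z)=1$. Regularity away from $\e=0$ and from the walls with $n\neq0$ follows from (M) and Lemma \ref{closure}(i).

Fix a wall with $n>0$. For $m=m(\lambda)>0$ put $\rho=\Lambda^{mnr_\alpha}R_{\alpha,m,n}(q^\lambda x)$. Then
\[
\Psi_\lambda Z(q^\lambda x)+\Psi_{\lambda'}Z(q^{\lambda'}x)
=\Psi_\lambda\big(Z(q^\lambda x)+\rho Z(q^{\lambda'}x)\big)+(\Psi_{\lambda'}-\rho\Psi_\lambda)Z(q^{\lambda'}x).
\]
Thus $1=\sum_\lambda a_\lambda\tilde Z_\lambda$, where the $a_\lambda$ are regular along the wall by (W1). Modulo $\Lambda$ we have $a_0=1$ and $a_\lambda=0$ for $\lambda\neq0$. Each $\tilde Z_\lambda$ is the translate by $q^\lambda$ of the expression which Definition A requires to be regular, namely (\ref{zam}) or $Z$ itself. If all $\tilde Z_\lambda$ are regular modulo $\Lambda^d$, then $\tilde Z_0$ is regular modulo $\Lambda^{d+1}$. Since this holds for all walls, $Z$ is a partition function.

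Conversely, let $Z$ be a partition function, and suppose that $\Psi^{-1}(1)\equiv Z$ modulo $\Lambda^d$. By Definition A, the coefficient of $\Lambda^d$ in $\Psi^{-1}(1)-Z$ lies in $\e^{-1}\C[[\e]][T]^W$. Adding it to $\psi_{d,0}$ gives a Whittaker series modulo $\Lambda^{d+1}$ with $\Psi^{-1}(1)\equiv Z$. By (i) this series extends, and we continue by induction. \hfill$\Box$

\begin{lemma}\label{free}
Let $\Psi$ be a Whittaker series, and let $\Psi'$ be a $W$-invariant series satisfying {\rm(W0)}, {\rm(W1)} and {\rm(M)}. Then $\Psi'\Psi^{-1}\in\A_\e[\e^{-1}][[\Lambda]]$.
\end{lemma}

\Proof By Lemmas \ref{closure} and \ref{div}(i), the series $A\Psi$ satisfies the three conditions for every $A\in\A_\e[\e^{-1}]$. The lowest non-zero coefficient of any series satisfying them has no poles along walls with $n\ne0$. So it lies in $\A_\e[\e^{-1}]$. The lemma follows by successive approximation. \hfill$\Box$

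\medskip\noindent{\em Proof of Theorem A (iii).}
By (\ref{W}), the quotient $\Psi'_0/\Psi_0$ is regular along $\e=0$. Hence so is $g=\Psi'\Psi^{-1}=P'(\Psi_0'/\Psi_0)P^{-1}$. Now apply Lemma \ref{free}. \hfill$\Box$

\section{Commuting Hamiltonians}

\subsection{Cancellation of poles}

\begin{proposition}\label{reg}
The series $H_t$ belongs to $\A[[\Lambda]]$.
\end{proposition}

\Proof It is $W$-invariant by construction. Put $u=\Pi^{-1}(1)$ and $v=\Pi^{-1}(t)$, so that $h_t=v/u$.

Let $D\subset T$ be a prime divisor which is not a component of any $x^\alpha q^j=1$. No wall passes through the generic points of the translates of $D$ in the fiber $\e=0$. So $\Pi_\lambda/e_\lambda$ is regular along all these translates. By Lemma \ref{div}(i), the series with this property form a ring. That ring contains $\Pi^{-1}$ and $h_t$, and hence it contains $H_t$. This proves (M).

Now let $D$ be a component of $x^\alpha q^j=1$. We use the notation of Section \ref{collide} and put $\bar\cO=\Bbbk[[\zeta]]$. Let $\mathcal N$ be the $\bar\cO$-module generated by the operators (\ref{gens}). We have to prove that $H_t\in\mathcal N[[\Lambda]]$.

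Divide $Q$ into blocks $b=\{\lambda,\lambda'\}$. To each block we attach a module $\bar{\mathcal M}_b$ of series supported on $b$. If $b=\{\lambda\}$, put $\bar{\mathcal M}_b=\bar\cO[[\Lambda]]\tau_\lambda$. If $b=\{\lambda_+,\lambda_-\}$, let $F$ be the exponential solution of Lemma \ref{rows}, and let $\mathcal M$ be the module of Proposition \ref{wkb}. Then $\bar{\mathcal M}_b$ consists of the series
\[
\bar f=\sum_\pm\frac{f_\pm}{\Psi_0(q^{\lambda_\pm}x)}\bigg|_{\e=0}\tau_{\lambda_\pm},\qquad f\in\mathcal M .
\]
On this module $\nabla$ induces the operator $\nu$ which multiplies the two components by
\[
\nu_\pm=\pm\zeta+2\,\theta\log\Psi_0(q^{\lambda_\pm}x)\big|_{\e=0}=\pm\zeta+O(\Lambda).
\]
By Proposition \ref{wkb}, $\bar{\mathcal M}_b$ is stable under $\nu$ and has basis $\bar F,\nu\bar F$ over $\bar\cO[[\Lambda]]$.

Let $B$ be one of the operators (\ref{gens}). The component of $B\Pi$ in a block with two elements lies in $\bar{\mathcal M}_b$ by Lemma \ref{rows}. The same is true for a block $\{\lambda\}$, because then neither $(B\Psi)_\lambda$ nor $\Psi_0(q^\lambda x)$ has poles along the walls through our point. The lowest coefficients of elements of $\bigoplus_b\bar{\mathcal M}_b$ lie in $\mathcal N$, and $\Pi\equiv1$ modulo $\Lambda$. So successive approximation gives
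\begin{equation}\label{blocks}
\mathcal N[[\Lambda]]\,\Pi=\widehat{\bigoplus}_b\,\bar{\mathcal M}_b ,
\end{equation}
where the sum is completed $\Lambda$-adically.

We claim that right multiplication by $h_t$ preserves each $\bar{\mathcal M}_b$. Let $f\in\bar{\mathcal M}_b$, and write $f=B\Pi$ by (\ref{blocks}). By Lemma \ref{closure}(i), the functions $f(u)=B(1)$ and $f(v)=B(t)$ lie in $\bar\cO[[\Lambda]]$.

If $b=\{\lambda\}$, take $f=\tau_\lambda$. We see that $h_t(q^\lambda x)$ is regular, which proves the claim in this case. If $b$ has two elements, consider the map
\[
\varphi(f)=\big(f(u),\,(\nu f)(u)\big)
\]
on all series supported on $b$ with coefficients in $\Bbbk((\zeta))$. Modulo $\Lambda$ it sends $\bar F$ to $(0,2)$ and $\nu\bar F$ to $(2,0)$. So $\varphi$ is injective, and it maps $\bar{\mathcal M}_b$ onto $\bar\cO[[\Lambda]]^2$. For $f\in\bar{\mathcal M}_b$ we have
\[
\varphi(fh_t)=\big(f(v),\,(\nu f)(v)\big)\in\bar\cO[[\Lambda]]^2 .
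\]
Hence $fh_t\in\bar{\mathcal M}_b$, as claimed.

It follows from (\ref{blocks}) that $H_t\Pi=\Pi h_t$ lies in $\mathcal N[[\Lambda]]\Pi$. This proves (W0). \hfill$\Box$

\subsection{The first instanton correction}

Let $\alpha$ be a long root, and put
\[
E_\alpha=(1-px^\alpha)(1-qpx^\alpha)\,\delta_{\av}R_{\alpha,1,1}.
\]
This is a Laurent polynomial divisible by $e_{\av}$. It is equal to $e_{\av}$ if $\ell=0$, $c=1$ and $|\mu(\av)|\le1$ for all weights of $N$. The last condition holds, for instance, for the representations $\mathbf{27}$, $\mathbf{56}$, $\mathbf{26}$ and $\mathbf 7$ of $E_6$, $E_7$, $F_4$ and $G_2$.

In the proof of Theorem A with $C=\sqrt2$, the vertices with $d=1$ are $(1,0)$ and the $(1,\av)$ with $\alpha$ long. At the latter we may choose
\begin{equation}\label{psi1}
\psi_{1,\av}=\frac{E_\alpha}{(1-q^{-1})\,\delta_{\av}\,(1-qpx^\alpha)} .
\end{equation}
For this choice and for $t\in\C[T]^W$, formula (\ref{H}) gives
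\[
H_t=t+\frac{\Lambda}{1-q^{-1}}\sum_{\alpha\ \mathrm{long}}\frac{E_\alpha|_{p=1}}{\delta_{\av}}\cdot
\frac{t(q^{\av}x)-t(x)}{1-qx^\alpha}\,(\tau_{\av}-1)+O(\Lambda^2).
\]
So the first correction is a dressed monopole operator for the coroot of the highest root. It plays the part of the term which closes the Toda chain.

The first coefficient of a partition function may be taken to be
\[
Z_1=\frac{-1}{(1-q^{-1})(1-p^{-1})}\sum_{\alpha\ \mathrm{long}}\frac{E_\alpha}{(1-x^\alpha)(1-qpx^\alpha)\prod_{\beta(\av)=1}(1-x^\beta)} .
\]
Indeed, its poles along $x^\beta=1$ cancel by $W$-invariance, and its other residues are those required by (\ref{zam}). For $N=0$ this is, up to normalization, the known one-instanton formula \cite{KMST}.

\subsection{Proofs of Theorems B and C}

\noindent{\em Proof of Theorem B.}
The first assertion is Proposition \ref{reg}. Suppose that $A\in\A[[\Lambda]]$ commutes with all $H_t$. Then $\Pi^{-1}A\Pi$ commutes with all $h_t$. Consider the lowest order in $\Lambda$ at which it has a term $B_\lambda\tau_\lambda$ with $\lambda\neq0$. This term would commute with all of $\C[T]^W$, which is impossible because $q$ is not a root of unity. Hence $A=\Pi h\Pi^{-1}$ for a function $h$. Applying $A$ to $1$, we find that $h=h_t$ with $t=A(1)$. Thus
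\begin{equation}\label{Z}
\mathcal Z=\A[[\Lambda]]\cap\Pi\,\C(T)[[\Lambda]]\,\Pi^{-1}
\end{equation}
is a maximal commutative subalgebra. The map $t\mapsto H_t$ is a $\C[[\Lambda]]$-linear bijection onto $\mathcal Z$, so $\mathcal Z/\Lambda\mathcal Z=\C[T]^W$.

Let $\Psi'$ have the same superpotential as $\Psi$. By Theorem A (iii), $\Pi'$ equals $\bar g\,\Pi$ multiplied on the right by a function. So $\mathcal Z'=\bar g\mathcal Z\bar g^{-1}$ by (\ref{Z}).

Finally, suppose that $\mathcal Z=g\,\C[T]^W[[\Lambda]]\,g^{-1}$ with $g\in1+\Lambda\A[[\Lambda]]$. In order $\Lambda$, this forces $\Pi$ and $g$ to have the same coefficients of $\tau_\lambda$ for $\lambda\neq0$. For any Whittaker series, $\psi_{1,\av}$ differs from (\ref{psi1}) by a function which is regular along $\e=0$ and along the walls with $n\neq0$, and which has at most simple poles along the other walls. Hence the coefficient of $\Lambda\tau_{\av}$ in $\Pi$ has a double pole along $qx^\alpha=1$. This contradicts (W0) for $g$. \hfill$\Box$

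\medskip\noindent{\em Proof of Theorem C.}
The automorphism $\sigma$ multiplies $\psi_{d,\lambda}$ by a monomial. The ratio of these monomials at the two ends of an edge is
\[
\big((q^\lambda x)^\alpha q^mp^n\big)^{mr_\alpha},
\]
which equals $1$ on the corresponding wall. So $\sigma$ preserves (W0), (W1) and (M). By Lemma \ref{free}, $U=\Psi\sigma(\Psi)^{-1}$ lies in $\A_\e[\e^{-1}][[\Lambda]]$. We also have
\[
U=P\,\frac{\Psi_0(\Lambda)}{\Psi_0(p\Lambda)}\,\sigma(P)^{-1}.
\]
By (NS) and (\ref{W}), the middle factor is regular along $\e=0$, and its value there is $w=\exp(\Lambda\partial_\Lambda\mathcal W)$. Hence $U\in1+\Lambda\A_\e[[\Lambda]]$ and $\bar U\bar\sigma(\Pi)=\Pi w$.

The automorphism in the theorem therefore sends $\Pi B\Pi^{-1}$ to $\Pi\,w\bar\sigma(B)w^{-1}\Pi^{-1}$. Every function $B$ is fixed by $B\mapsto w\bar\sigma(B)w^{-1}$. Conversely, if $B$ is fixed, its lowest term $B_\lambda\tau_\lambda$ with $\lambda\neq0$ would force $q^{(\lambda,\lambda)/2}x^{\lambda^\flat}=1$ identically, which is false. By (\ref{Z}), the algebra of fixed points is $\mathcal Z$. \hfill$\Box$

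\end{document}
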